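\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ren}{\mathbb R^n}
\newcommand{\B}{{\mathbf B}}
\newcommand{\Ben}{{\mathbf B}^n}
\newcommand{\Sen}{\mathbb S^{n-1}}
\newcommand{\Pe}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\ill}{{\rm i}}
\newcommand{\st}{\; : \;}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{Spiky Balls and the Threshold $\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Nasz\'odi found, for $1<D<1.116$, convex bodies in $\Ren$ that lie between two concentric balls with ratio of radii $D$ and have illumination number at least $.05D^n$. We show that such bodies exist in all large dimensions if and only if $D\le\sqrt2$. For each fixed $1<D<\sqrt2$, we determine the largest possible illumination number up to a constant factor: it is of order $n^{3/2}D^n$.
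\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a convex body in $\Ren$. We write $\Ben$ for the Euclidean unit ball about the origin $o$, and $\Sen$ for the unit sphere. A direction $u\in\Sen$ \emph{illuminates} a point $x\in\bd K$ if $x+su\in\inter K$ for some $s>0$. The \emph{illumination number} $\ill(K)$ is the size of a smallest set of directions that illuminates all of $\bd K$. Equivalently, it is the least number of translates of $\inter K$ that cover $K$, see \cite[Chapter VI]{BMS97}.

Smooth bodies have illumination number $n+1$, the cube has $2^n$, and the Illumination Conjecture asserts that no body needs more directions than the cube. Gorodzha \cite{Go26} recently proved that $\ill(K)\le(1+o(1))2^nn\ln n$ for every $K$. We refer to \cite{BK18} for the earlier history.

Our subject is the class of convex bodies that satisfy
\begin{equation}\label{eq:sandwich}
 \frac1D\Ben\subset K\subset\Ben
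\end{equation}
for a fixed $D>1$. Let $\ill(n,D)$ be the largest illumination number in this class. Nasz\'odi \cite{Na16} proved that if $D<1.116$ and $n$ is large, then the class contains an $o$-symmetric body with $\ill(K)\ge.05D^n$. Following Bezdek and Kiss \cite{BK09}, he also noted that economical coverings of the sphere give $\ill(n,D)=O(n^{3/2}D^n\ln n)$ for every fixed $D$. Arman, Bondarenko, Prymak and Radchenko \cite{ABPR24} obtained the lower bound $(D-o(1))^n$ for $D=2/\sqrt3=1.154\ldots$, which is, as far as we know, the largest ratio reached so far.

Both constructions produce \emph{cap bodies}, that is, balls with conical spikes whose bases do not overlap (see also \cite{BIS23}). It is shown in \cite{ABPR24} that, in large dimensions, every cap body has illumination number less than $1.19851^n$. We pass this barrier by allowing the spikes to overlap.

Throughout, $c$ and $C$ denote positive constants that depend only on $D$, unless stated otherwise, and may change from line to line. The dimension $n$ is sufficiently large in terms of $D$.

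\begin{thm}\label{thm:lower}
Let $1<D\le\sqrt2$. For every sufficiently large $n$, there is an $o$-symmetric convex body $K$ in $\Ren$ that satisfies \eqref{eq:sandwich} and
\[
 \ill(K)\ge
 \begin{cases}
  c\,n^{3/2}D^n, & \text{if } D<\sqrt2,\\
  c\,(n/\ln n)^{1/2}D^n, & \text{if } D=\sqrt2.
 \end{cases}
\]
\end{thm}

The body is given by Nasz\'odi's random construction, with more spikes. The new step is to bound the number of tips that one direction can illuminate by looking at the projection of $K$ along that direction.

Two upper bounds show that Theorem~\ref{thm:lower} is sharp. Neither of them assumes symmetry. The first removes the logarithm from the known estimate.

\begin{thm}\label{thm:upper}
For every fixed $D>1$, we have $\ill(n,D)\le Cn^{3/2}D^n$.
\end{thm}

The second has a base smaller than $D$ as soon as $D>\sqrt2$.

\begin{thm}\label{thm:beyond}
For every fixed $D>1$, we have
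\[
 \ill(n,D)\le Cn^{3/2}\ln n\left(1+\frac{D^2}2\right)^{n/2}.
\]
\end{thm}

Together, the three theorems give the following.

\begin{cor}
Let $D>1$ be fixed. Then $\ill(n,D)\ge.05D^n$ holds for all large $n$ if and only if $D\le\sqrt2$. If $D<\sqrt2$, then $\ill(n,D)$ is of order $n^{3/2}D^n$. If $D>\sqrt2$, then $\ill(n,D)$ is exponentially smaller than $D^n$.
\end{cor}

We do not determine the polynomial factor at $D=\sqrt2$, nor the exact exponential rate for $D>\sqrt2$. For the latter, see Remark~\ref{rem:cube}.

\section{Preliminaries}\label{sec:prelim}

We write $\|x\|$ for the Euclidean norm, $|A|$ for cardinality, $[N]$ for $\{1,\dots,N\}$, $h_K$ for the support function of $K$, and $P_u$ for the orthogonal projection onto $u^\perp$. A set is \emph{$\epsilon$-separated} if its points are at mutual distances greater than $\epsilon$. Such a subset of $R\Ben$ has at most $(1+2R/\epsilon)^n$ points. By an \emph{$\epsilon$-net} of a set we mean a maximal $\epsilon$-separated subset. Each point of the set is within distance $\epsilon$ of the net.

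Let $\sigma$ be the uniform probability measure on $\Sen$, and let $\Omega(\phi)$ be the measure of a cap of angular radius $\phi$. Then $\Omega'(\phi)=a_n\sin^{n-2}\phi$, where $a_n$ is of order $\sqrt n$. We will use the standard estimates (cf.\ \cite{BW03})
\begin{align}
 \Omega(\phi)&\le\sin^{n-1}\phi &&\text{for } 0\le\phi\le\pi/2,\label{eq:capcrude}\\
 \Omega(\phi)&\asymp n^{-1/2}\sin^n\phi &&\text{uniformly on compact subsets of }(0,\pi/2),\label{eq:cap}
\end{align}
where $\asymp$ means equality up to factors bounded away from zero and infinity.

Choosing independent random points yields the following well known fact.

\begin{lem}\label{lem:pierce}
For any $m\ge1$ sets of measure at least $p>0$ in a probability space, there is a set of at most $1+(\ln m)/p$ points that meets all of them.
\end{lem}

Next, we list what we need about Gaussian vectors.

\begin{lem}\label{lem:gauss}
Let $G$ be a standard Gaussian vector in $\Ren$.
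\begin{enumerate}
\item[(a)] For finitely many vectors $u_i$ and numbers $b_i\ge0$,
\[
 \Pe(|\ip G{u_i}|\le b_i\text{ for all }i)\ge\prod_i\Pe(|\ip G{u_i}|\le b_i).
\]
\item[(b)] If $Q=-Q$ is a Borel set, then $\Pe(G+z\in Q)\ge e^{-\|z\|^2/2}\,\Pe(G\in Q)$ for every $z\in\Ren$.
\item[(c)] If $A\subset2\epsilon\Ben$ is non-empty and $\epsilon$-separated, $m\ge0$, and
$\Pe(\max_{a\in A}\ip aG\le m)\ge1/4$, then $\ln|A|\le C(1+m/\epsilon)^2$ with an absolute constant $C$.
\end{enumerate}
\end{lem}

Part (a) is \v Sid\'ak's inequality \cite{Si67}. Part (b) follows by averaging the densities of $G+z$ and $G-z$. In (c), the maximum is a $2\epsilon$-Lipschitz function of $G$. Hence its variance is at most $4\epsilon^2$, and by Chebyshev's inequality its mean is at most $m+4\epsilon$. Now apply Sudakov's inequality $\epsilon\sqrt{\ln|A|}\le C\,\Ee\max_{a\in A}\ip aG$, see \cite[Theorem~3.18]{LT91}.

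Finally, we need to know that a family of caps of density much smaller than $n$ leaves a sizable part of the sphere uncovered. This is a quantitative spherical relative of the linear lower bound of Coxeter, Few and Rogers \cite{CFR59} for the density of coverings of space by equal balls. We prove it in Section~\ref{sec:holes}.

\begin{lem}\label{lem:holes}
For every compact interval $J\subset(0,\pi/2)$, there are $c_0,C_0>0$ such that the following holds for all large $n$. If $\phi\in J$ and $M\Omega(\phi)\le c_0n$, then the complement of the union of any $M$ caps of radius $\phi$ has measure at least $\frac14\exp(-C_0M\Omega(\phi))$.
\end{lem}

\section{Construction of a Ball with Overlapping Spikes}\label{sec:construction}

In this section, we prove Theorem~\ref{thm:lower}. Let $r=1/D=\sin\alpha$, where $\pi/4\le\alpha<\pi/2$. As in \cite{Na16}, take independent uniform points $X_1,\dots,X_N$ on $\Sen$, with $N$ to be chosen later, and let
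\[
 K=\conv\left(r\Ben\cup\{\pm X_i\st i\in[N]\}\right).
\]
This body is $o$-symmetric, satisfies \eqref{eq:sandwich}, and has every $X_i$ on its boundary. For $I\subset[N]$, put
\[
 K_I=\conv\left(r\Ben\cup\{\pm X_i\st i\notin I\}\right).
\]
Note that $K_I$ is independent of the points $X_i$, $i\in I$.

Fix a $\frac1{3n}$-net $\Lambda$ of $\Sen$, so that $|\Lambda|\le n^{2n}$. Let $\eta=1+1/n$. For $v\in\Sen$ and a convex body $L$, define
\[
 Z(v,L)=\{x\in\Sen\st P_vx\in\eta P_vL\}.
\]

\begin{lem}\label{lem:shadow}
Assume that $u$ illuminates $K$ at $X_i$ for every $i\in I$, and that $v\in\Lambda$ satisfies $\|u-v\|\le\frac1{3n}$. Then $X_i\in Z(v,K_I)$ for every $i\in I$.
\end{lem}

\begin{proof}
The points $\pm P_uX_i$, $i\in I$, lie in the relative interior of $P_uK$, so none of them is an extreme point of $P_uK$. Therefore $P_uK=P_uK_I$. For $i\in I$, we may thus write $X_i=y+su$ with $y\in K_I$ and $|s|\le2$. Since $r>2/3$, we have
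$X_i-sv\in K_I+\frac2{3n}\Ben\subset\eta K_I$.
\end{proof}

The next estimate is a variant of Elekes' argument \cite{El86} on the volume of a polytope inscribed in a ball. The number $\sqrt2$ enters here, because $z\sqrt{1-z^2}$ is decreasing for $z\ge1/\sqrt2$.

\begin{lem}\label{lem:elekes}
Let $A\subset\Ben$ be finite, let $L=\conv(r\Ben\cup A)$, and let $r\le\rho<1$. Then, for every $v\in\Sen$,
\[
 \sigma\big(Z(v,L)\setminus Z(v,\rho\Ben)\big)\le C\sqrt n\,|A|\left(\rho\sqrt{1-\rho^2}\right)^{n-2}.
\]
\end{lem}

\begin{proof}
Write a uniform point of $\Sen$ as $x=v\cos\beta+\theta\sin\beta$. Here $\beta\in[0,\pi]$ has density $a_n\sin^{n-2}\beta$, and $\theta$ is an independent uniform point of $\Sen\cap v^\perp$. Put $z=(\sin\beta)/\eta$.

If $x\in Z(v,L)\setminus Z(v,\rho\Ben)$, then $h_L(\theta)\ge z>\rho\ge r$, and so $\ip a\theta\ge z$ for some $a\in A$. By \eqref{eq:capcrude}, applied in $v^\perp$, the probability of this for a given $\beta$ is at most $|A|(1-z^2)^{(n-2)/2}$. Hence the measure in question is at most
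\[
 \pi a_n\eta^{n-2}|A|\max_{\rho\le z\le1}\left(z\sqrt{1-z^2}\right)^{n-2}.
\]
As $\rho\ge1/\sqrt2$, the maximum is attained at $z=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $D<\sqrt2$]
In this case $\tan\alpha>1$. The set $Z(v,r\Ben)$ is the union of two caps of radius $\phi=\arcsin(\eta r)$, and $\Omega(\phi)\asymp n^{-1/2}D^{-n}$ by \eqref{eq:cap}. Set
\[
 N=\left\lfloor(\sin\alpha\cos\alpha)^{-n/2}\right\rfloor=\left\lfloor D^n(\tan\alpha)^{n/2}\right\rfloor,\qquad
 T=n^2,\qquad
 M=\left\lfloor\frac{\epsilon n}{\Omega(\phi)}\right\rfloor.
\]
Using Lemma~\ref{lem:holes}, we choose $\epsilon=\epsilon(D)>0$ so small that any $2M$ caps of radius $\phi$ leave a set of measure at least $(\tan\alpha)^{-n/4}$ uncovered. We will exclude two events.

Let $E_1$ be the event that, for some $v\in\Lambda$ and some $I\subset[N]$ with $|I|=T$, all the points $X_i$, $i\in I$, lie in $Z(v,K_I)\setminus Z(v,r\Ben)$. By Lemma~\ref{lem:elekes}, this set always has measure at most
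$q=C\sqrt n\,N(\sin\alpha\cos\alpha)^n$, and $Nq\le C\sqrt n$. Conditioning on $K_I$ for each pair $(v,I)$, we obtain
\[
 \Pe(E_1)\le|\Lambda|\binom NTq^T\le n^{2n}\left(\frac{eNq}T\right)^T=o(1).
\]

Let $E_2$ be the event that, for some $v_1,\dots,v_M\in\Lambda$, at most $MT$ of the points $X_i$ lie outside $\bigcup_jZ(v_j,r\Ben)$. For fixed $v_1,\dots,v_M$, the number of points outside the union is a binomial random variable with mean at least
$m=\frac12D^n(\tan\alpha)^{n/4}$. The ratio $m/M$ is exponentially large in $n$. In particular, $MT\le m/2$, and Chernoff's inequality gives
\[
 \Pe(E_2)\le|\Lambda|^Me^{-m/8}\le\exp(2Mn\ln n-m/8)=o(1).
\]

Take an outcome for which neither event occurs, and suppose that $u_1,\dots,u_M$ illuminate $K$. Choose $v_j\in\Lambda$ with $\|u_j-v_j\|\le\frac1{3n}$. Since $E_1$ fails, Lemma~\ref{lem:shadow} shows that $u_j$ illuminates fewer than $T$ of the points $X_i$ outside $Z(v_j,r\Ben)$. Every $X_i$ is illuminated, so $E_2$ occurs, a contradiction. Thus $\ill(K)>M\ge cn^{3/2}D^n$.
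\end{proof}

For $D=\sqrt2$, we need to gain a power of the dimension over Elekes' bound. We do this by averaging over barycentric coordinates on the facets, a device familiar from the approximation of the ball by polytopes (see, e.g., \cite{GHK26}).

\begin{lem}\label{lem:volume}
There is an absolute constant $C$ such that, for $d\ge2$, $1/2\le r\le1$ and every finite set $A\subset\B^d$,
\[
 \vol\conv(r\B^d\cup A)\le C\left(r^d+d^{-3/2}2^{-d}|A|\right)\vol\B^d.
\]
\end{lem}

\begin{proof}
By approximation, it suffices to bound the volume of $Q=\conv(A'\cup A)$, where $A'\subset r\B^d$ is finite and $o\in\inter Q$. Triangulate the facets of $Q$ without adding vertices. For a Borel set $E\subset\bd Q$, let $\mu(E)$ be the volume of $\bigcup_{0\le s\le1}sE$. Then $\mu(\bd Q)=\vol Q$, and on each simplex of the triangulation, $\mu$ is a multiple of Lebesgue measure. Put
\[
 \psi_a(y)=\big(\max\{0,\,1+d\ip{a-y}y\}\big)^2.
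\]

Let $F$ be one of the simplices, and write $y\in F$ as a convex combination $\sum_at_aa$ of its $d$ vertices. By the Cauchy--Schwarz inequality,
\[
 1=\sum_at_a\big(1+d\ip{a-y}y\big)\le\Big(\sum_at_a^2\Big)^{1/2}\Big(\sum_a\psi_a(y)\Big)^{1/2}.
\]
The mean of $\sum_at_a^2$ over $F$ is $2/(d+1)$. Hence $\sum_a\psi_a(y)\ge d/4$ on at least half of $F$. Moreover, $\psi_a(y)=0$ if $a\in A'$ and $\|y\|\ge r+2/d$. Let $S_a$ be the union of the simplices that have $a$ as a vertex. It follows that
\begin{equation}\label{eq:halfvol}
 \frac12\vol Q\le\left(r+\frac2d\right)^d\vol\B^d+\frac4d\sum_{a\in A}\int_{S_a}\psi_a\,{\rm d}\mu.
\end{equation}

Fix a vertex $a\in A$ of $Q$. If $\nu$ is the outer unit normal of a simplex with vertex $a$, then $\ip a\nu=h_Q(\nu)>0$, and the density of $\mu$ on this simplex is $\ip a\nu/d$. Thus $P_a$ is injective on $S_a$, and it maps $\mu$ to $\|a\|/d$ times Lebesgue measure on $P_aS_a$. With $R^2=\frac14+\frac1d$, we have
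\[
 1+d\ip{a-y}y=1+d\left(\frac{\|a\|^2}4-\Big\|y-\frac a2\Big\|^2\right)\le d\left(R^2-\|P_ay\|^2\right).
\]
Consequently,
\[
 \int_{S_a}\psi_a\,{\rm d}\mu\le d\int_{R\B^{d-1}}(R^2-\|z\|^2)^2\,{\rm d}z
 =\frac{8dR^{d+3}}{(d+1)(d+3)}\vol\B^{d-1}.
\]
Substitute this in \eqref{eq:halfvol}, and use $R^{d+3}\le C2^{-d}$, $\vol\B^{d-1}\le C\sqrt d\,\vol\B^d$ and $(r+2/d)^d\le e^4r^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $D=\sqrt2$]
Let $N=\lceil n^{3/2}(\ln n)^{1/2}2^{n/2}\rceil$. The image of $\sigma$ under $P_v$ has density $2(n\vol\Ben)^{-1}(1-\|y\|^2)^{-1/2}$ on the unit ball of $v^\perp$. For $\|y\|\le0.8\eta$, this is at most $Cn^{-1/2}/\vol\B^{n-1}$. We estimate the part of $Z(v,K_I)$ inside $Z(v,0.8\Ben)$ by applying Lemma~\ref{lem:volume} to $P_vK_I$, and the rest by Lemma~\ref{lem:elekes} with $\rho=0.8$. For all $v$ and $I$, this gives
\[
 \sigma(Z(v,K_I))\le q:=C\left(n^{-1/2}2^{-n/2}+n^{-2}2^{-n}N+\sqrt n\,0.48^nN\right).
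\]
Hence $Nq\le C_1n\ln n$ for some constant $C_1\ge1$. Let $T=\lceil e^2C_1n\ln n\rceil$. By Lemma~\ref{lem:shadow}, the probability that some direction illuminates $T$ of the points $X_i$ is at most
\[
 |\Lambda|\binom NTq^T\le n^{2n}e^{-T}=o(1).
\]
So, with probability tending to one, $\ill(K)\ge N/T\ge c(n/\ln n)^{1/2}2^{n/2}$.
\end{proof}

\section{Proofs of the Upper Bounds}\label{sec:upper}

In this section, $\lambda=1-1/n$. For Theorem~\ref{thm:upper}, we show that only exponentially many points of a fine net of $\bd K$ are hard to illuminate.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $K$ satisfy \eqref{eq:sandwich}, and let $r=1/D=\sin\alpha$ with $0<\alpha<\pi/2$. Let $\epsilon_0=r/(2n)$, and let $\Lambda$ be an $\epsilon_0$-net of $\bd K$. Then $|\Lambda|\le n^{2n}$. For $x\in\Lambda$, put
\[
 U(x)=\{u\in\Sen\st x+su\in\lambda K\text{ for some }s>0\}.
\]
Since $\lambda K+\epsilon_0\Ben\subset\inter K$, any set of directions that meets every $U(x)$ illuminates $K$. The set $U(x)$ is the intersection of $\Sen$ with a convex cone, and it contains the cap of radius $\arcsin(\lambda r)$ about $-x/\|x\|$. Thus $\sigma(U(x))\ge c\,\Omega(\alpha)$.

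Call $x\in\Lambda$ \emph{sharp} if $\sigma(U(x))\le n\Omega(\alpha)$. We claim that there are at most $e^{Cn}$ sharp points. Granting this, we apply Lemma~\ref{lem:pierce} separately to the sharp points and to the others, and obtain
\[
 \ill(K)\le2+\frac{Cn}{\Omega(\alpha)}+\frac{2\ln n}{\Omega(\alpha)}\le Cn^{3/2}D^n.
\]

To prove the claim, let $x$ be sharp, $\hat x=x/\|x\|$ and $\beta=\alpha+n^{-1/2}$. For $w\in\Sen\cap x^\perp$, put $u_w=-\hat x\cos\beta+w\sin\beta$. If $U(x)$ contains $u_w$, then it contains the arc from $-\hat x$ to $u_w$. By \eqref{eq:cap}, we have $\Omega(\beta)>2n\Omega(\alpha)$. Hence $u_w\notin U(x)$ for at least half of the vectors $w$, in the sense of the uniform measure.

Fix such a $w$. The ray $\{x+su_w\st s\ge0\}$ misses $\lambda K$, so there is a unit vector $v$ with
\[
 \ip{u_w}v\ge0\quad\text{and}\quad\ip xv\ge\lambda h_K(v).
\]
It follows that $\ip{\hat x}v\ge\lambda\sin\alpha$ and $\ip wv\ge\lambda\sin\alpha\cot\beta\ge\cos\alpha-Cn^{-1/2}$. Thus $v$ is within distance $Cn^{-1/4}$ of the unit vector $\hat x\sin\alpha+w\cos\alpha$. Every $y\in K$ satisfies $\ip{y-x}v\le(1-\lambda)h_K(v)\le1/n$, and therefore
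\begin{equation}\label{eq:normal}
 \ip{y-x}{\hat x\sin\alpha+w\cos\alpha}\le\frac1n+Cn^{-1/4}\|y-x\|\qquad(y\in K).
\end{equation}

Divide the sharp points into at most $n+1$ classes according to the value of $\lfloor n\|x\|^2\rfloor$, and let $A$ be a non-empty class. Let $x\in A$, $\epsilon>0$, and put $\Delta=n^{-1}+\epsilon^2+n^{-1/4}\epsilon$. For $y\in A$ with $\|y-x\|\le2\epsilon$, the identity
\[
 2\ip{y-x}x=\|y\|^2-\|x\|^2-\|y-x\|^2
\]
gives $|\ip{y-x}{\hat x}|\le C\Delta$. By \eqref{eq:normal}, for at least half of the vectors $w$, we then have $\ip{y-x}w\le C\Delta$ simultaneously for all these $y$.

Let $G$ be a standard Gaussian vector. With probability at least $1/4$, the direction of $P_xG$ is one of these vectors $w$ and $\|G\|\le2\sqrt n$. In that case, $\ip{y-x}G\le C\sqrt n\,\Delta$ for all $y$ as above. By Lemma~\ref{lem:gauss}(c), an $\epsilon$-separated subset of $A\cap(x+2\epsilon\Ben)$ has at most
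\begin{equation}\label{eq:local}
 \exp\left(C\Big(\frac1{n\epsilon^2}+n\epsilon^2+\sqrt n\Big)\right)
\end{equation}
points.

Let $\epsilon_j=2^j\epsilon_0$, and let $k$ be the least index with $\epsilon_k\ge2$. Put $A_0=A$, and let $A_{j+1}$ be an $\epsilon_{j+1}$-net of $A_j$. Then $|A_k|=1$, and $|A_j|/|A_{j+1}|$ is bounded by \eqref{eq:local} with $\epsilon=\epsilon_j$. Since $k\le C\ln n$,
\[
 \ln|A|\le C\sum_{j<k}\Big(\frac1{n\epsilon_j^2}+n\epsilon_j^2+\sqrt n\Big)\le Cn.
\]
This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
Rescale $K$ so that $\Ben\subset K\subset D\Ben$. Let $\Lambda$ be a $\frac1{2n}$-net of $K$, so that $|\Lambda|\le n^{2n}$. As $\lambda K+\frac1{2n}\Ben\subset\inter K$, it is enough to cover $\Lambda$ by translates of $\lambda K$.

We assign at most two translates to each $z\in\Ren$. The first is $z/2+\lambda K$. If $z/2\notin\lambda K$, we choose a unit vector $v=v(z)$ with $\ip zv\ge2\lambda h_K(v)$, and the second translate is $z-v+\lambda K$.

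Let $\rho^2=2-6/n$, let $x\in K$, and let $z=x+w$ with $\|w\|\le\rho$. We claim that one of the translates assigned to $z$ contains $x$, provided that
\begin{equation}\label{eq:either}
 \frac{x-w}2\in\lambda K\qquad\text{or}\qquad\frac{x+w}2\notin\lambda K.
\end{equation}
In the first case, $x\in z/2+\lambda K$. In the second case, $v=v(z)$ is defined, and since $h_K(v)\ge1$,
\begin{align*}
 \|x-z+v\|^2&=\|w\|^2+2\ip xv-2\ip zv+1\\
 &\le\rho^2+(2-4\lambda)h_K(v)+1\le\rho^2+3-4\lambda=1-\frac2n\le\lambda^2.
\end{align*}
Thus $x\in z-v+\lambda\Ben\subset z-v+\lambda K$, as claimed.

Observe that if \eqref{eq:either} fails for $w$, then it holds for $-w$. Hence it holds on at least half of the $o$-symmetric set
\[
 W=\{w\in\rho\Ben\st|\ip wx|\le D/n\}.
\]
The one-dimensional marginals of the uniform distribution on $\rho\Ben$ have density at least $c\sqrt n$ on $[-1/n,1/n]$, so $\vol W\ge cn^{-1/2}\vol(\rho\Ben)$. Also, $x+W\subset R\Ben$, where $R^2=D^2+2+2D/n$. Therefore, the points $z=x+w$ for which $w\in W$ satisfies \eqref{eq:either} form a subset of $R\Ben$ of relative volume at least
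\[
 cn^{-1/2}(\rho/R)^n\ge cn^{-1/2}(1+D^2/2)^{-n/2}.
\]
By Lemma~\ref{lem:pierce}, some set of at most $Cn^{3/2}(1+D^2/2)^{n/2}\ln n$ points meets this subset for every $x\in\Lambda$. The translates assigned to these points cover $\Lambda$.
\end{proof}

\begin{rem}\label{rem:cube}
The exponential rate of $\ill(n,D)$ does not stay at $\sqrt2$ for all $D>\sqrt2$. Let $K$ be the convex hull of $\frac1D\Ben$ and the cube $n^{-1/2}[-1,1]^n$. For a vertex $x$ of the cube and a direction $u$, let $I=\{i\st x_iu_i\ge0\}$. If $|I|\ge n/D^2$, then the projection $v$ of $x$ onto the coordinates in $I$ is an outer normal of $K$ at $x$ with $\ip uv\ge0$, so $u$ does not illuminate $x$. Thus a direction illuminates at most $\sum_{j<n/D^2}\binom nj$ vertices. For $D>\sqrt2$, this gives
\[
 \ill(n,D)\ge2^{(1-\mathcal H(D^{-2}))n},
\]
where $\mathcal H$ is the binary entropy function. The base tends to $2$ as $D\to\infty$, while by \cite{Go26} the true base never exceeds $2$. In particular, Theorem~\ref{thm:beyond} is not sharp for $D>\sqrt6$.
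\end{rem}

\section{Holes in a Family of Caps}\label{sec:holes}

It remains to prove Lemma~\ref{lem:holes}. We move a random point of the sphere by a Brownian motion that sticks to each constraint it hits. This is a continuous form of the edge walk of Lovett and Meka \cite{LM15}. Near its endpoint, we find many uncovered directions by \v Sid\'ak's inequality. The facts from stochastic calculus that we use can be found in \cite{RY99}.

\begin{proof}[Proof of Lemma~\ref{lem:holes}]
Here the constants depend only on $J$. Let $u_1,\dots,u_M$ be the centers of the caps. For a real number $h$, let $\omega(h)=\sigma\{x\st\ip x{u_1}\ge h\}$. This is the tail of a log-concave density, so it is log-concave. Now fix
\[
 h=\cos\phi-\frac3n,\qquad\tau=M\omega(h),\qquad\kappa=-\frac{\omega'(h)}{n\omega(h)}.
\]
By \eqref{eq:cap} and the formula for $\Omega'$, we have $\tau\le CM\Omega(\phi)$ and $c\le\kappa\le C$. In particular, we may assume that $\tau/n$ is as small as we need. Log-concavity gives
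\begin{equation}\label{eq:tangent}
 \omega(h+a/n)\le e^{-\kappa a}\omega(h)\qquad\text{for every real }a.
\end{equation}
Set $t=n^{1/4}$ and $H=h(1+\frac t{2n})$.

\smallskip
\emph{The free walk.} Let $x_0$ be uniform on $\Sen$. Given $x_0$, let $(W_s)$ be a standard Brownian motion in $x_0^\perp$, and put $V_s=x_0+W_s/n$. The distribution of $V_s$ is rotation invariant, and $\|V_s\|^2=1+\|W_s\|^2/n^2$. For $j\ge0$,
\[
 \frac{H-j/n}{\|V_s\|}\ge h+\frac1n\left(\frac{ht}2-j-\frac{H\|W_s\|^2}{2n}\right).
\]
Also, for $0\le s\le t$,
\[
 \Ee\exp\left(\frac{\kappa H\|W_s\|^2}{2n}\right)=\left(1-\frac{\kappa Hs}n\right)^{-(n-1)/2}\le2e^{\kappa hs/2},
\]
because $t^2/n\to0$. Conditioning on $\|V_s\|$ and using \eqref{eq:tangent}, we obtain
\begin{equation}\label{eq:free}
 \sum_{i=1}^M\Pe\left(\ip{V_s}{u_i}\ge H-\frac jn\right)\le2\tau e^{\kappa j-\kappa h(t-s)/2}.
\end{equation}
Let $E_0$ be the event that $\ip{x_0}{u_i}<H$ for all $i$. By \eqref{eq:free} with $s=j=0$, we have $\Pe(E_0)=1-o(1)$.

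\smallskip
\emph{The sticky walk.} On $E_0$, define $Y_s=x_0+\xi_s/n$ by $\xi_0=o$ and ${\rm d}\xi_s=\Pi_s\,{\rm d}W_s$. Here $\Pi_s$ is the orthogonal projection onto the subspace orthogonal to $x_0$ and to all $u_i$ with $\ip{Y_s}{u_i}=H$. Once such an equality holds, it holds forever. So $\Pi_s$ changes at most $M$ times, the process is well defined from one hitting time to the next, and $\ip{Y_s}{u_i}\le H$ for all $s$ and $i$. Outside $E_0$, let $\Pi_s=P_{x_0}$, so that $Y_s=V_s$. Put $k_s=n-1-\operatorname{rank}\Pi_s$. Then $k_s$ is at most the number of indices $i$ with $\ip{Y_s}{u_i}\ge H$.

Given $x_0$, the process $\ip{\xi_s}{u_i}$ is a continuous martingale whose quadratic variation at time $s$ is at most $s\|P_{x_0}u_i\|^2$, the variance of $\ip{W_s}{u_i}$. Represent it as a time-changed Brownian motion. The reflection principle yields
\[
 \Pe\big(\ip{\xi_s}{u_i}\ge b\mid x_0\big)\le2\,\Pe\big(\ip{W_s}{u_i}\ge b\mid x_0\big)
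\]
for $b>0$, and this is trivial for $b\le0$. Hence \eqref{eq:free} holds for $Y_s$ in place of $V_s$, with $4\tau$ in place of $2\tau$.

Take $j=0$ in this inequality and integrate over $s$. With It\^o's isometry, we get
\[
 \Ee\|W_t-\xi_t\|^2=\Ee\int_0^tk_s\,{\rm d}s\le C\tau.
\]
Next, let $b_i=n(H-\ip{Y_t}{u_i})$, which is non-negative on $E_0$. Taking $s=t$, we get
\[
 \Ee\Big(\mathbf 1_{E_0}\sum_ie^{-b_i^2/2}\Big)\le4\tau\sum_{j=1}^\infty e^{\kappa j-(j-1)^2/2}\le C\tau.
\]
Finally, by It\^o's formula,
\[
 \|\xi_t\|^2=(n-1)t-\int_0^tk_s\,{\rm d}s+2\int_0^t\ip{\xi_s}{{\rm d}\xi_s},
\]
and the second moment of the last term is at most $4\int_0^tns\,{\rm d}s=o(n^2)$. If $c_0$ is small enough, then Markov's inequality shows that, with probability at least $1/2$, the event $E_0$ occurs and
\begin{equation}\label{eq:good}
 \|W_t-\xi_t\|^2\le C\tau,\qquad\sum_ie^{-b_i^2/2}\le C\tau,\qquad\|\xi_t\|^2\ge n(t-1).
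\end{equation}

\smallskip
\emph{The last step.} Condition on an outcome in $E_0$ that satisfies \eqref{eq:good}. Then $\|Y_t\|\ge(1+\frac{t-1}n)^{1/2}\ge1+\frac t{2n}-\frac1n$. Consider the $o$-symmetric set
\[
 Q=\big\{g\in\Ren\st|\ip g{Y_t}|\le\|Y_t\|\ \text{ and }\ |\ip g{u_i}|\le b_i+1\text{ for all }i\big\}.
\]
If $g\in Q$ and $y=Y_t+g/n$, then $\|y\|\ge1+\frac t{2n}-\frac2n\ge1$, and for all $i$,
\[
 \ip y{u_i}\le H+\frac1n\le h\Big(\|y\|+\frac2n\Big)+\frac1n<\|y\|\cos\phi.
\]
That is, $y/\|y\|$ lies in none of the caps.

Let $G$ be an independent standard Gaussian vector in $\Ren$. We have $\Pe(|\ip G{u_i}|>b_i+1)\le e^{-(b_i+1)^2/2}$, and $1-p\ge e^{-2p}$ for $0\le p\le e^{-1/2}$. So Lemma~\ref{lem:gauss}(a) and \eqref{eq:good} give $\Pe(G\in Q)\ge\frac12e^{-C\tau}$. By Lemma~\ref{lem:gauss}(b) and \eqref{eq:good}, the vector $g=G+W_t-\xi_t$ also lies in $Q$ with probability at least $\frac12e^{-C\tau}$, for a larger $C$. For this $g$, we have $Y_t+g/n=V_t+G/n$.

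Removing the conditioning, we see that the direction of $V_t+G/n$ lies in none of the caps with probability at least $\frac14e^{-C\tau}$. This direction is uniformly distributed on $\Sen$, and the lemma follows.
\end{proof}

\end{document}
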